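\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sq}{\widetilde q}
\newcommand{\slep}{\widetilde l}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\Large\bf Testing the squark--slepton quartic coupling through\\[1ex]
bound-state production of a slepton pair}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quartic couplings of squarks to sleptons allow two gluons to produce a
slepton pair. At one loop, the cross section was found to be at most of
${\cal O}(1)\,$fb and to vanish for degenerate squarks. We show that both
conclusions change when the squarks are heavier than the slepton and narrow
enough for their bound states to annihilate. For typical mass ratios, the
ground-state pole of one squark contributes at least 20 times as much as its
entire loop. For the spectrum that gave the one-loop maximum, $1.6\,$fb, we
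find more than $11\,$fb. A unitarity sum rule replaces the vanishing sum of
the D-term couplings by the sum of their squares, so that MeV-sized mass
splittings remove the cancellation. The same sum rule bounds the resonant
cross section for arbitrary squark mixing. Finally, we calculate the
${\cal O}(\alpha_s)$ SUSY-QCD correction to the slepton width of the bound
state. The ratio of the slepton and diphoton rates is then predicted at
next-to-leading order. It measures the quartic coupling independently of the
wave function, the total width and the parton densities.
\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) fixes the interactions of four scalars in terms of gauge
and Yukawa couplings. These relations distinguish it from other models with
partners of the known particles, but they are very hard to
test~\cite{CFP}.

Borzumati and Hagiwara~\cite{BH} proposed to test the coupling
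$(\sq^{\,*}\sq)(\slep^{\,*}\slep)$ in the process
$gg\to\slep^{\,*}\slep$, which it induces through a squark loop. Their
conclusion was negative. For a spectrum designed to maximize the effect they
obtained $1.6\,$fb, which they regarded as an upper bound. They traced this
small value to a cancellation: the D-term couplings add up to zero in each
generation. The same final state is also produced by Higgs
exchange~\cite{Higgs,BH}. The most complete later analysis that we
know~\cite{LST} again treats gluon fusion at one loop.

The loop expansion fails near the squark-pair threshold, where bound states
form. Their physics is well developed. Two-body widths were calculated in
Refs.~\cite{DN,Martin}, QCD corrections to decay and production in
Refs.~\cite{MY,Prod}, and collider constraints in Ref.~\cite{BJ}. The
inclusion of bound states in loop-induced amplitudes is also
known~\cite{MSY}, and was worked out for the stop threshold in
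$gg\to\gamma\gamma$ in Ref.~\cite{BCW}. We use these methods. To our
knowledge, they have not been applied to the slepton final state.

Here we show that, for narrow squarks, the bound states are the dominant
source of slepton pairs from quartic couplings, and that they escape the
cancellation. They also provide the kind of test that Ref.~\cite{BH} was
looking for. Section~\ref{sec:pole} contains the resonant cross section, its
sum rule, and the comparison with one loop. Section~\ref{sec:nlo} gives the
slepton-to-photon ratio at ${\cal O}(\alpha_s)$. Section~\ref{sec:sum}
collects the results and their limitations.

\section{Gluon-fusion production through squark bound states}
\label{sec:pole}

\subsection{Cross section}

We consider one slepton species, of definite chirality and mass $m_l$, with
\begin{equation}
 V\supset\sum_a d_a\,(\sq_a^{\,*}\sq_a)(\slep^{\,*}\slep).
\end{equation}
The D-term couplings $d_a$ are listed in Table~\ref{tab:d}. They satisfy
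$\sum_a d_a=0$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccc}
\hline\hline
 & $\widetilde u_L$ & $\widetilde d_L$ & $\widetilde u_R$ & $\widetilde d_R$\\
\hline
$\slep_L$ & $-\frac14g_2^2-\frac1{12}g_1^2$ & $\frac14g_2^2-\frac1{12}g_1^2$
          & $\frac13g_1^2$ & $-\frac16g_1^2$\\
$\slep_R$ & $\frac16g_1^2$ & $\frac16g_1^2$ & $-\frac23g_1^2$ & $\frac13g_1^2$\\
\hline\hline
\end{tabular}
\caption{\small\it The couplings $d_a$, with
$g_1\cos\theta_W=g_2\sin\theta_W=e$.}
\label{tab:d}
\end{table}

In the normalization of Ref.~\cite{BH}, the hadronic cross section is
\begin{equation}
 \sigma=\int\frac{d\hat s}{\hat s}\,F(\hat s)\,\beta_l\,|A|^2,\qquad
 F(\hat s)=\frac{\alpha_s^2}{(16\pi)^3\,\hat s}\,\tau\frac{dL}{d\tau},
 \label{eq:had}
\end{equation}
where $\tau=\hat s/s$, $dL/d\tau=\int(d\xi/\xi)\,g(\xi)g(\tau/\xi)$ and
$\beta_l=(1-4m_l^2/\hat s)^{1/2}$. The one-loop amplitude is~\cite{BH}
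\begin{equation}
 A_{\rm loop}=-\sum_a d_a\,S\!\left(\frac{\hat s}{4m_a^2}\right),\qquad
 S(x)=\frac{\arcsin^2\!\sqrt x}{x}-1 .
 \label{eq:loop}
\end{equation}
Above threshold, $x=\cosh^2y$ and $\arcsin\sqrt x=\pi/2+iy$. We write
$s_0=S(1)=\pi^2/4-1$.

Let $E=\sqrt{\hat s}-2m$ be small compared with the squark mass $m$. Then
\begin{equation}
 S=s_0+i\pi\sqrt{E/m}+\ldots=s_0+\frac{4\pi^2}{m^2}\,G_0(E)+\ldots,
 \label{eq:match}
\end{equation}
where $G_0=i(m^2/4\pi)\sqrt{E/m}$ is the free nonrelativistic Green function
at zero separation. This term describes a colour-singlet S-wave pair, which is
created at a point by the gluons and destroyed at a point by the quartic
coupling. Coulomb exchange does not alter these two vertices, but replaces
$G_0$ by the interacting Green function~\cite{MSY,BCW}. The latter has poles
$\psi_i^2/(E_i-E)$, where $\psi_i$ is the real wave function at the origin of
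the level $i$.

Now take any set of levels near a common threshold, possibly belonging to
different squarks, and define the vectors
\begin{equation}
 u_i=\psi_i,\qquad b_i=d_i\,\psi_i .
\end{equation}
The gluons couple to $u$ and the sleptons to $b$. The pole part of the
amplitude is
\begin{equation}
 A_{\rm pole}=-\frac{4\pi^2}{m^2}\,b^\dagger(\cH-E)^{-1}u,\qquad
 \cH=H-\frac i2\left(\kappa\,uu^\dagger+\Gamma'\right),\qquad
 \kappa=\frac{4\pi\alpha_s^2}{3m^2}.
 \label{eq:Apole}
\end{equation}
The Hermitian matrix $H$ contains the level positions and any mixing among the
levels. The term $\kappa uu^\dagger$ describes annihilation into gluons. Its
diagonal entries are the known widths $\gamma_i=\kappa\psi_i^2$~\cite{MY}. It
has rank one because every level decays into the same colour-singlet $0^{++}$
state of two gluons. The matrix $\Gamma'\ge0$ collects all other losses,
including the decay of either constituent.

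The factor $F\beta_l$ is constant across the narrow resonances. With
$d\hat s/\hat s=dE/m$ and $M\simeq2m$, Eq.~(\ref{eq:had}) gives
\begin{equation}
 \sigma_{\rm pole}=F(M^2)\,\beta_l\,\frac{24\pi^4}{\alpha_s^2m^3}\,\cN,\qquad
 \cN=\frac{\kappa}{2\pi}\int_{-\infty}^{\infty}\!dE\,
 \left|b^\dagger(\cH-E)^{-1}u\right|^2 .
 \label{eq:master}
\end{equation}
This holds at leading order in the squark velocity. The integral obeys the
following sum rule, however strongly the resonances overlap.

\medskip\noindent
{\bf Sum rule.} {\it Let $\Pi$ be the orthogonal projector on the space $K$
spanned by $u,Hu,H^2u,\ldots$ Then}
\begin{equation}
 \cN\le\|b\|^2\quad\mbox{\it for every }\Gamma'\ge0,\qquad\quad
 \cN=\|\Pi b\|^2\quad\mbox{\it for }\Gamma'=0 .
 \label{eq:sumrule}
\end{equation}

The proof uses conservation of probability, in the manner of Bell and
Steinberger~\cite{BS}. Related integral sum rules are known for overlapping
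nuclear resonances~\cite{SRSM}. Set $\phi(t)=e^{i\cH^\dagger t}b$. The function
$b^\dagger(\cH-E)^{-1}u$ is the Fourier transform of
$i\theta(t)\,\phi(t)^\dagger u$, so Plancherel's theorem gives
$\cN=\kappa\int_0^\infty dt\,|\phi^\dagger u|^2$. On the other hand,
\begin{equation}
 \frac{d}{dt}\|\phi\|^2=-\kappa\,|\phi^\dagger u|^2-\phi^\dagger\Gamma'\phi .
\end{equation}
Integrating over time, we find
\begin{equation}
 \cN=\|b\|^2-\lim_{t\to\infty}\|\phi(t)\|^2
      -\int_0^\infty\!dt\;\phi^\dagger\Gamma'\phi ,
 \label{eq:balance}
\end{equation}
which proves the inequality.

If $\Gamma'=0$, the space $K$ is invariant under $\cH$ and $\cH^\dagger$, and we
may replace $b$ by $\Pi b$ in $\cN$. Suppose that $\chi\in K$ satisfies
$\cH^\dagger\chi=\omega\chi$ with real $\omega$. The imaginary part of
$\chi^\dagger\cH^\dagger\chi$ gives $u^\dagger\chi=0$, and hence
$H\chi=\omega\chi$. Thus $\chi$ is orthogonal to every $H^ju$, and must vanish.
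All eigenvalues of $\cH^\dagger$ on $K$ therefore have positive imaginary
parts. It follows that $\phi(t)\to0$, and Eq.~(\ref{eq:balance}) gives the
equality.

To see what this means, take the ground states of several squarks, with a
common $\psi$, diagonal $H$ and $\Gamma'=0$. Group them into sets $c$ of $k_c$
exactly degenerate levels. The space $K$ is spanned by the restrictions of $u$
to these sets, so that
\begin{equation}
 \cN=\psi^2\sum_c\frac1{k_c}\Big(\sum_{a\in c}d_a\Big)^2 .
\end{equation}
For complete degeneracy this vanishes, as the loop does. For distinct masses,
however close, it equals $\psi^2\sum_ad_a^2$, the largest value allowed by
Eq.~(\ref{eq:sumrule}). The combinations of levels orthogonal to $u$ are
produced only weakly, but they are correspondingly long-lived, and the two
effects compensate exactly.

Other losses smooth out this discontinuity. Let $\Gamma'=\Gamma_0{\bf 1}$, and
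let
\begin{equation}
 B=\frac{\gamma}{\gamma+\Gamma_0}
\end{equation}
be the gluonic branching ratio of an isolated level. For two levels at
$\pm\delta/2$ with couplings $\pm d$, inversion of the $2\times2$ matrix gives
\begin{equation}
 b^\dagger(\cH-E)^{-1}u=
 \frac{-\psi^2d\,\delta}
 {E^2+i(\gamma+\Gamma_0)E-\frac14\left[\delta^2+\Gamma_0(\Gamma_0+2\gamma)\right]} .
\end{equation}
Since $\int dE\,|E^2+ipE-q|^{-2}=\pi/(pq)$ for $p,q>0$,
\begin{equation}
 \cN=2d^2\psi^2B\;\frac{\delta^2}{\delta^2+\Gamma_0(\Gamma_0+2\gamma)} .
 \label{eq:two}
\end{equation}
The cancellation thus requires degeneracy to within the width of the bound
state.

For $k$ levels with all splittings at least $\delta$, and arbitrary couplings,
we have
\begin{equation}
 \cN=(1+\varepsilon)\,B\,\psi^2\sum_ad_a^2,\qquad
 |\varepsilon|\le\frac{(k-1)(k\gamma+2\Gamma_0)}{\delta}.
 \label{eq:eps}
\end{equation}
To show this, let $U$ be the matrix with all entries equal to one. Put
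$\Gamma=\gamma U+\Gamma_0$ and ${\cal L}(X)=i[H,X]+\frac12\{\Gamma,X\}$. The
inverse map is
${\cal L}^{-1}(Z)=\int_0^\infty dt\,e^{-i\cH t}Ze^{i\cH^\dagger t}$, and
$\|{\cal L}^{-1}(Z)\|\le\|Z\|/\Gamma_0$. The time integral above reads
$\cN=b^\dagger Xb$ with ${\cal L}(X)=\gamma U$, whence
${\cal L}(X-B)=B\Gamma_0(U-1)$. The right-hand side equals $i[H,Y]$ for the
off-diagonal matrix $Y_{ab}=-iB\Gamma_0/(E_a-E_b)$. Therefore
\begin{equation}
 X-B=Y-\tfrac12{\cal L}^{-1}(\{\Gamma,Y\}).
\end{equation}
Equation~(\ref{eq:eps}) follows from $\|Y\|\le(k-1)B\Gamma_0/\delta$ and
$\|\Gamma\|=k\gamma+\Gamma_0$.

Levels separated by more than their widths can thus be added incoherently. For
the ground states we obtain our main result,
\begin{equation}
 \boxed{\;\sigma_{\rm pole}=\sum_aF(M_a^2)\,\beta_l\,w_a\,B_a\,d_a^2,\qquad
 w=\frac{24\pi^4\psi^2}{\alpha_s^2m^3}
  =\frac{64\pi^3}{9}\,\frac{\alpha_B^3}{\alpha_s^2}\;}
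 \label{eq:main}
\end{equation}
The last form uses the Coulomb value $\psi^2=(C_F\alpha_Bm)^3/8\pi$, with
$C_F=4/3$ and $\alpha_B=\alpha_s(C_F\alpha_Bm)$. The poles are formally of
relative order $\alpha_s$ with respect to the loop, but the coefficient is
$64\pi^3/9\simeq220$. They are absent at any fixed order in the loop
expansion.

The normalization can be checked independently of Eq.~(\ref{eq:match}). The
general two-body formula, Eq.~(5) of Ref.~\cite{DN}, gives for a contact
interaction
\begin{equation}
 \Gamma^{(0)}_{ll}=\frac{3\beta_l\,d^2\psi^2}{8\pi M^2}.
 \label{eq:Gll}
\end{equation}
The narrow-width expression
$(\pi^2/8M^3)\,B\,\Gamma^{(0)}_{ll}\,\tau\,dL/d\tau$ then reproduces
Eq.~(\ref{eq:main}).

We have left out two effects. The first is the interference with the smooth
part $A_0$ of the amplitude. Integrated across a pole, its relative size is at
most $\alpha_s^2|A_0/d|/(3\pi B)$, of order $10^{-3}$ for $B\simeq1$. The
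second is the contribution of excited levels. It is positive, and amounts to
$\zeta(3)-1\simeq20\%$ for Coulomb wave functions and equal branching ratios.

The sum rule also covers flavour and chirality mixing of the squarks. The
D-term coupling is then a Hermitian matrix $d$ in the mass basis. The ground
states are labelled by pairs of squarks, with $u_{ab}=\psi\delta_{ab}$ and
$b_{ab}=\psi d_{ab}$. Apply Eq.~(\ref{eq:sumrule}) at each threshold and use
$\sum|d_{ab}|^2={\rm Tr}\,d^2$. For any spectrum, the ground states then satisfy
\begin{equation}
 \sigma_{\rm pole}\le\max_M\,[F\beta_lw]\;{\rm Tr}\,d^2,\qquad
 {\rm Tr}\,d^2=
 \begin{cases}
  \frac{11}{6}g_1^4 & (\slep_R),\\[0.5ex]
  \frac38g_2^4+\frac{11}{24}g_1^4 & (\slep_L),
 \end{cases}
 \label{eq:ceiling}
\end{equation}
where the maximum is over the thresholds present. In the limit $\Gamma'\to0$,
this bound is approached by nearly degenerate unmixed squarks. These are the
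spectra for which the loop vanishes.

\subsection{Results}

Table~\ref{tab:w} gives $w$ and $\gamma$. Its first three rows correspond to
$4\pi\psi^2/M^2=0.11$--$0.29\,$GeV, in line with the value of about
$0.2\,$GeV quoted for an empirical potential in Ref.~\cite{BJ}. Models of the
wave function differ by up to about a factor of two~\cite{BJ}. This uncertainty
applies to all the numbers of this subsection.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
$m$ [GeV] & $\alpha_B$ & $\alpha_s(2m)$ & $w$ & $\gamma$ [MeV]\\
\hline
110  & 0.149 & 0.105 & 66 & 1.6\\
300  & 0.129 & 0.093 & 54 & 2.2\\
600  & 0.117 & 0.086 & 48 & 2.8\\
1000 & 0.110 & 0.082 & 44 & 3.5\\
\hline\hline
\end{tabular}
\caption{\small\it Weight and gluonic width of the ground state, for
$1/\alpha_s(\mu)=1/0.118+(23/6\pi)\ln(\mu/M_Z)$.}
\label{tab:w}
\end{table}

The branching ratio $B$ depends on the rest of the spectrum. Consider an
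SU(2)-singlet squark of light flavour that is lighter than all gauginos. Its own
decays are negligible on the MeV scale. Relative to $\gamma$, each slepton
channel contributes $9d^2\beta_l/(128\pi^2\alpha_s^2)$ and the photon channel
$9Q^4\alpha^2/(2\alpha_s^2)$, where $Q$ is the squark charge. Both are below one
per cent, so $B$ is close to one. For $m=110\,$GeV, all electroweak channels
together amount to a few per cent, and we use $B\ge0.95$.

In other cases $B$ is smaller. Stops can have important Higgs and longitudinal
gauge-boson channels~\cite{DN,BJ}. The heavier member of a doublet can turn into
the lighter one by $W$ exchange. An unsuppressed two-body squark decay makes
$B$ very small, and the one-loop result then stands.

\subsubsection{Enhancement over the one-loop cross section}

The comparison requires only the shape of the gluon luminosity. We assume that
$\ln F$ is concave in $\ln\hat s$, {\it i.e.}\ that the luminosity steepens as
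the mass grows. Then
\begin{equation}
 F(\hat s)\le F(M^2)\left(\frac{M^2}{\hat s}\right)^n,\qquad
 n=-\frac{d\ln F}{d\ln\hat s}\Big|_{M^2}.
 \label{eq:shape}
\end{equation}
We take $2\le n\le3$ for $M$ between $200\,$GeV and about $1\,$TeV at the LHC.
This means that $\alpha_s^2\,\tau\,dL/d\tau$ falls like a power between
$M^{-2}$ and $M^{-4}$. These familiar properties are inputs. We do not
integrate a set of parton densities.

For one squark and $m/2\le m_l<m$, Eq.~(\ref{eq:shape}) gives
\begin{equation}
 \sigma_{\rm loop}\le d^2F(M^2)\,J(n),\qquad
 J(n)=\int_{1/4}^\infty\frac{dx}{x^{n+1}}\,|S(x)|^2 .
\end{equation}
Above threshold, set $r=1/x=1/\cosh^2y$. Since $y^2\le\sinh^2y=1/r-1$,
\begin{equation}
 |S|^2=\Big[1+r\Big(\frac{\pi^2}{4}+y^2\Big)\Big]^2-\pi^2r
 \;\le\;4(1-r)+s_0^2\,r^2 .
 \label{eq:Sbound}
\end{equation}
This region therefore contributes at most $4/[n(n+1)]+s_0^2/(n+2)$ to $J$.

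Below threshold, $S=x/3+8x^2/45+\ldots$ has positive Taylor coefficients. For
integer $n$ the integrand is a positive combination of integer powers of $x$.
It is convex, so the trapezoidal rule gives an upper bound. We use the nodes
$x=\frac14,\frac12,\frac34,1$, where
$S+1=\frac{\pi^2}{9},\frac{\pi^2}{8},\frac{4\pi^2}{27},\frac{\pi^2}{4}$. Adding
the regions below and above threshold, we get
\begin{equation}
 J(2)<0.58+1.21,\qquad J(3)<0.96+0.77,\qquad J(4)<2.13+0.56 .
\end{equation}
The function $J$ is convex in $n$. Hence
\begin{equation}
 \frac{\sigma_{\rm pole}}{\sigma_{\rm loop}}\;\ge\;\frac{w\,\beta_l\,B}{1.79}
 \qquad(2\le n\le3),
 \label{eq:ratio}
\end{equation}
and the same holds with $2.69$ in the denominator for $2\le n\le4$.

For $m/2\le m_l\le2m/3$ we have $\beta_l\ge0.745$. With $w\ge48$, the right-hand
side is then about $20B$ or more. For $m=1\,$TeV and $n\le4$, the bound is still
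$12B$. The denominator of this ratio is the one-loop cross section integrated
over all invariant masses.

An absolute number can be obtained from the results of Ref.~\cite{BH}. In its
spectrum~{\bf A}, $\widetilde u_R$ and $\widetilde c_R$ have mass $m$,
$\widetilde t_R$ has mass $(m^2+m_t^2)^{1/2}$, and the other squarks are at
$1\,$TeV. The gaugino masses are not specified, and we take them to be large.
The value $1.6\,$fb was obtained for $\slep_R$ and $m=m_l=100\,$GeV. At that
point,
\begin{equation}
 A_{\rm loop}=-d\,[\,2S(x)+S(x/4)-3S(x/100)\,],\qquad
 x=\frac{\hat s}{(200\,{\rm GeV})^2},
\end{equation}
with $d=-\frac23g_1^2$. Define
$\|f\|^2=\int_1^\infty dx\,x^{-3}\beta_l|f|^2$. The estimates above give
\begin{align}
 \|S(x)\|^2&\le\tfrac{16}{35}+\tfrac{32}{315}s_0^2<0.823^2,\nonumber\\
 \|S(x/4)\|^2&\le J(2)/16<0.335^2,\\
 \|S(x/100)\|^2&\le10^{-4}\,[J(2)+0.15\ln25]<0.016^2 .\nonumber
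\end{align}
The first line uses Eq.~(\ref{eq:Sbound}) and $\beta_l=\sqrt{1-r}$. The last
uses $(S/x)^2<0.15$ for $x\le1/4$. By the triangle inequality,
$\|A_{\rm loop}\|^2<4.2\,d^2$.

Now choose $M=220\,$GeV in Eq.~(\ref{eq:shape}). For $x\ge1$ it implies
$F(\hat s)\le F(M^2)(1.21)^3x^{-2}$. The published cross section therefore
bounds the luminosity from below:
\begin{equation}
 d^2F(M^2)\ge\frac{1.6\,{\rm fb}}{4.2\times(1.21)^3}=0.215\,{\rm fb}.
 \label{eq:calib}
\end{equation}

Move to the point of spectrum~{\bf A} at which the ground states have this
mass, $m\simeq110\,$GeV. There $\beta_l=0.416$ and $w=66$. The squarks
$\widetilde u_R$ and $\widetilde c_R$ have equal couplings, so their degeneracy
causes no cancellation. Their symmetric combination is a single level with
$\|b\|^2=2d^2\psi^2$. Thus
\begin{equation}
 \sigma_{\rm pole}\ge2\times66\times0.416\times0.95\times0.215\,{\rm fb}
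 >11\,{\rm fb}
 \label{eq:eleven}
\end{equation}
for each slepton flavour. This is seven times the one-loop maximum, with the
same couplings, parton densities and collider energy. It is also as large as
the ${\cal O}(10)\,$fb found in Ref.~\cite{BH} on the peak of a heavy Higgs
resonance.

\subsubsection{Nearly degenerate squarks}

Let $\widetilde u_R$, $\widetilde d_R$ and $\widetilde s_R$ be light, and let
the other squarks share a large mass. The couplings of the light squarks to
$\slep_R$ are $(-\frac23,\frac13,\frac13)g_1^2$. The couplings add up to zero in
both groups, so the one-loop cross section vanishes as the light masses
approach each other.

The poles are instead proportional to $\sum d_a^2=\frac23g_1^4$, which is three
quarters of the value in Eq.~(\ref{eq:eleven}). Take $M\simeq220\,$GeV,
$m_l=100\,$GeV, $\Gamma_0\le0.05\gamma$ and splittings $\delta=0.5\,$GeV.
Equation~(\ref{eq:eps}) gives $|\varepsilon|<0.02$, and
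\begin{equation}
 \sigma_{\rm pole}\gtrsim8\,{\rm fb},
\end{equation}
although the masses agree to a few parts in a thousand.

Splittings well above the widths arise automatically. Even for equal soft
masses, electroweak symmetry breaking separates the $\widetilde u_R$ and
$\widetilde d_R$ thresholds by $\sin^2\theta_WM_Z^2|\cos2\beta|/m$. At large
$\tan\beta$ and $m=1\,$TeV this is about $2\,$GeV, or $500\gamma$.

\section{The ${\cal O}(\alpha_s)$ slepton-to-photon ratio}
\label{sec:nlo}

An isolated level also decays into two photons. The production rate, the total
width and $\psi^2$ all cancel in the ratio of the two signals. What remains is
the quartic coupling, up to radiative corrections that we now calculate. We
take an unmixed squark, neglect the mass of its quark, and set
$z=m^2/m_{\widetilde g}^2<1$.

Write $\Gamma_{ll}=|c|^2\,\Gamma_{ll}^{(0)}$. The coefficient $c$ is the
amplitude for $\sq(p)\,\sq^{\,*}(p)\to\slep^{\,*}\slep$ at $p^2=m^2$, divided by
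its tree-level value. We evaluate it in dimensional reduction, with
$D=4-2\epsilon$, which preserves the relations in Table~\ref{tab:d}. The Coulomb
singularity is absent exactly at threshold. It belongs to the wave
function~\cite{BeSm}.

At ${\cal O}(\alpha_s)$ the slepton pair acts as a colourless source for
$\sq^{\,*}\sq$. Vector exchange does not contribute for $J=0$, and colour
conservation forbids the emission of one gluon. Three terms remain. They are
threshold versions of the corrections familiar from Higgs decays into
squarks~\cite{Hsq}. We use
\begin{equation}
 a_s=\frac{C_F\alpha_s}{4\pi},\qquad
 \Delta=\left(\frac{4\pi\mu^2}{m^2}\right)^{\!\epsilon}\Gamma(\epsilon),\qquad
 \int_k=\mu^{2\epsilon}\!\int\!\frac{d^Dk}{(2\pi)^D}.
\end{equation}

The first term is gluon exchange. In Feynman gauge,
\begin{equation}
 \delta c_g=ig_s^2C_F\int_k
 \frac{4m^2-k^2}{k^2(k^2+2p\cdot k)(k^2-2p\cdot k)}
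 =ig_s^2C_F\int_k\frac{4m^2-k^2}{(k^2)^2(k^2+2p\cdot k)} ,
\end{equation}
where we used partial fractions and $k\to-k$. The two on-shell integrals are
\begin{align}
 \int_k\frac1{k^2(k^2+2p\cdot k)}&=\frac{i}{16\pi^2}\,\frac{\Delta}{1-2\epsilon},
 \nonumber\\
 \int_k\frac{m^2}{(k^2)^2(k^2+2p\cdot k)}
 &=-\frac{i}{16\pi^2}\,\frac{\Delta}{2(1+2\epsilon)} .
\end{align}
Hence $\delta c_g=a_s(3\Delta-2)$. In terms of the usual two-point function
$B_0$, the gluon contribution to the squark residue is proportional to
$B_0+2m^2B_0'$ at $(m^2;0,m)$. This vanishes when $\epsilon$ regulates both
ultraviolet and infrared divergences.

The second term is rescattering through the SU(3) D-term,
$\frac12g_s^2(\sq^{\,*}T^A\sq)^2$. Loops of other squarks vanish because
${\rm Tr}\,T^A=0$. The exchange contraction of the same squark has colour factor
$C_F$, and gives
\begin{equation}
 \delta c_D=-a_sB_0(4m^2;m,m)=-a_s(\Delta+2).
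 \label{eq:cD}
\end{equation}

The third term is the quark--gluino loop. The source does not couple to
fermions, so this loop enters only through the squark residue. It adds
$2a_s(p^2-m_{\widetilde g}^2)B_0(p^2;m_{\widetilde g},0)$, plus a constant, to
the inverse propagator. On the mass shell,
\begin{equation}
 B_0=\Delta+\ln z+2+\frac{1-z}{z}\ln(1-z),\qquad
 m_{\widetilde g}^2B_0'=-\frac1z-\frac{\ln(1-z)}{z^2}.
\end{equation}
It follows that
\begin{equation}
 \delta c_{\widetilde g}=-2a_s[\Delta+h(z)],\qquad
 h(z)=\ln z+1+\frac1z+\frac{1-z^2}{z^2}\ln(1-z).
\end{equation}

The divergences cancel, $3-1-2=0$, as SUSY requires. The sum is
\begin{equation}
 \Gamma_{ll}=\frac{3\beta_l\,d^2\psi^2}{8\pi M^2}
 \left\{1-\frac{C_F\alpha_s}{\pi}\,\big[\,2+h(z)\,\big]\right\}.
 \label{eq:GllNLO}
\end{equation}
Reference~\cite{MY} provides two further checks. The term $\delta c_g$
reproduces the gluonic correction to a scalar vertex in its Eq.~(3.16).
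Replacing $B_0$ by $s_0$ in Eq.~(\ref{eq:cD}), as appropriate when the loop ends
on two photons, reproduces the D-term contribution to its Eq.~(2.18).

The latter equation gives the diphoton width for a decoupled gluino. With the
D-term included and the Coulomb term absorbed in $\psi$, it reads
\begin{equation}
 \Gamma_{\gamma\gamma}=\frac{24\pi Q^4\alpha^2\psi^2}{M^2}
 \left\{1-\frac{C_F\alpha_s}{\pi}\,\big[\,5+2\ln2\,\big]\right\}.
\end{equation}
Using $h(z)=\ln z+\frac12+{\cal O}(z)$, we find for the bound state $\eta$
\begin{equation}
 \boxed{\;R\equiv
 \frac{\sigma(pp\to\eta\to\slep^{\,*}\slep)}{\sigma(pp\to\eta\to\gamma\gamma)}
 =\frac{\beta_l\,d^2}{4Q^4e^4}
 \left\{1+\frac{C_F\alpha_s}{\pi}
 \left[\frac52+\ln\frac{4m_{\widetilde g}^2}{m^2}\right]\right\}\;}
 \label{eq:R}
\end{equation}
The omitted QCD terms are of order $\alpha_s^2$ and $\alpha_sz$, up to
logarithms. Electroweak and Yukawa corrections are not included. The diphoton
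cross section is known at next-to-leading order~\cite{MY,Prod}, so
Eq.~(\ref{eq:R}) determines the resonant slepton cross section to the same
accuracy.

\subsection{Results}

For a singlet squark and a right-handed slepton, $d=-Qg_1^2$. The prefactor in
Eq.~(\ref{eq:R}) is then $\beta_l/(4Q^2\cos^4\theta_W)$. With
$\sin^2\theta_W=0.23$, the leading-order values for each slepton flavour are
\begin{equation}
 R=0.95\,\beta_l\quad(\widetilde u_R),\qquad
 R=3.8\,\beta_l\quad(\widetilde d_R).
\end{equation}
They are four times smaller for $\slep_L$. SUSY thus predicts that slepton pairs
appear at a rate comparable to that of photon pairs, the standard discovery
channel. The QCD correction is sizable: it is $+24\%$ for $m=600\,$GeV and
$m_{\widetilde g}=4m$.

Higgs exchange competes with the quartic coupling in the one-loop
continuum~\cite{BH}. On the squark pole, its only effect is the shift
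\begin{equation}
 d\;\to\;d+\sum_{\phi=h,H}
 \frac{\lambda_{\phi\sq\sq}\,\lambda_{\phi\slep\slep}}{M^2-m_\phi^2},
\end{equation}
where the $\lambda$'s are the trilinear couplings in the potential. We assume
that no Higgs boson is close to $M$. The opposite case involves the mixing
studied in Ref.~\cite{BCW}.

In the decoupling limit,
$\lambda_{h\widetilde f\widetilde f}=\partial m_{\widetilde f}^2/\partial v$.
For an unmixed singlet squark and $\slep_R$ this gives
\begin{equation}
 \frac{\delta d}{d}=\cos2\beta\;
 \frac{m_q^2/Q+\sin^2\theta_WM_Z^2\cos2\beta}{M^2-m_h^2},
\end{equation}
where $m_q$ is the quark mass. At $M=1.2\,$TeV, the magnitude of the shift is at
most about $3\%$ for $\widetilde t_R$, and about $0.1\%$ for light flavours. The
ratio $R$ therefore measures the irreducible four-scalar vertex.

\section{Summary and outlook}
\label{sec:sum}

We have calculated the contribution of squark bound states to
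$gg\to\slep^{\,*}\slep$. For narrow squarks it exceeds the one-loop cross
section by an order of magnitude or more, Eq.~(\ref{eq:ratio}). The value of
${\cal O}(1)\,$fb is therefore not an upper bound on the effect of quartic
couplings, even for the spectrum from which it was obtained.

The cancellation among D-terms is not a general obstacle either. It affects the
poles only when the levels are degenerate to within their widths of a few MeV.
Otherwise the rate is governed by $\sum d_a^2$, with the general upper bound of
Eq.~(\ref{eq:ceiling}). The ratio to the diphoton rate, Eq.~(\ref{eq:R}), turns
the process into a direct test of the relation between quartic and gauge
couplings.

The enhancement requires a squark that is heavier than the slepton and has no
fast two-body decay. This occurs if the gauginos are heavy, or for a stop whose
decays into a top and a neutralino and into a bottom and a chargino are closed.
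Our numerical bounds are at leading order, and depend on the wave function and
on the luminosity shape in Eq.~(\ref{eq:shape}). The sum rule and the ratio $R$
depend on neither of these inputs.

The light masses of spectrum~{\bf A} are no longer viable. We used them only to
compare with Ref.~\cite{BH} under identical conditions. The enhancement persists
for heavier squarks, but the absolute rate falls quickly. At $M=750\,$GeV and
$\sqrt s=13\,$TeV, the luminosity $(\pi^2/8)\,dL/d\tau=2137$ of
Ref.~\cite{lumi} gives $\sigma_{\rm pole}\simeq0.1\,\beta_lB\,$fb for one
$\widetilde u_R$ and one $\slep_R$. We do not claim that the test is feasible at
the LHC. It is better suited to a hadron collider of higher energy, especially
if the sleptons are long-lived. The signal is then a narrow peak at the mass of
the diphoton resonance, isotropic in its rest frame, above a P-wave Drell--Yan
continuum.

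\end{document}
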